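# When is a rabbit that burns its food no longer hungry? The Brownian span at a moving threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S(t)$ be the span of a Brownian motion, and $\tau$ the first time at which $S(t)-ct=1$. Finding the law of $\tau$ is the hungry-rabbit problem with metabolism, which Wiese left open. We solve it, giving the Laplace transform for arbitrary drift, and the density without drift, as explicit convergent series. For every smooth, slowly increasing threshold we obtain the asymptotic probability that the span stays below it, including the prefactor. This probability contains a stretched exponential that is absent for a particle between moving walls. We also find the sharp small-$c$ asymptotics of the probability that the rabbit starves before it is full.

## I. Introduction

Take a Brownian motion $X_t$ with $X_0=0$, mean $\mu t$ and variance $2t$. Denote its running maximum and minimum by $M_+(t)$ and $M_-(t)$, its span by $S=M_+-M_-$, and the time at which the span reaches $r$ by $T_r$. For $\mu=0$, the density of $T_1$ and its Laplace transform are

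$$P_{T_1}(t)=8\sum_{\omega=\pi,3\pi,\dots}(2\omega^2t-1)\,e^{-\omega^2t},\qquad \tilde P_{T_1}(s)=\frac1{\cosh^2(\sqrt s/2)}.\tag{1}$$

Wiese [1] derives this density, extends it to drift and to reflecting walls, and interprets $T_1$ as the time a foraging rabbit needs to fill its stomach. The Laplace transform goes back to Imhof [2], and the law of the span at fixed time to Daniels and Feller [3,4]. Drift was also treated by Tanré and Vallois [5].

In these works the threshold is fixed. If the rabbit burns food at rate $c$, its stomach contains

$$E(t)=S(t)-ct,\tag{2}$$

and it is full when the span reaches the moving threshold $1+ct$. Ref. [1] ends by asking for the law of this time, and for the probability that the rabbit dies first.

The closest solved problems known to us are of two kinds. The first is a particle between prescribed moving walls, studied by Doob [6] and by Bray and Smith [7] for constant speed, and in Refs. [8,9] for more general motion. The second involves a single record: Randon-Furling, Salminen and Vallois [10] found when the running maximum falls below a line, motivated by a foraging model of Krapivsky. The starving walker of Ref. [11] obeys a different rule, as it stores no food. What makes the span harder is that the path itself decides how the allowed width is shared between its two ends.

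Our results are:

- The exact law of the time at which the rabbit is full, for every $c>0$: Eq. (14) with drift, and Eqs. (15), (17) and (18) without.
- The probability that it is never full, exactly in Eqs. (15) and (20), and for small $c$ in Eq. (21).
- Sharp asymptotics for an arbitrary smooth, slowly increasing threshold, Eq. (23).
- Sharp asymptotics for the probability of starving before being full, Eq. (30).

Section II collects the basic formulas. Section III solves the problem for a constant metabolic rate. Section IV treats general thresholds, and section V starvation. Open problems are listed in section VI.

We write $\langle A;\mathcal B\rangle$ for the expectation of $A$ times the indicator of the event $\mathcal B$, and $*$ for convolution on the half-line. A tilde marks a Laplace transform, $\simeq$ means that the ratio tends to 1, and $C,\kappa$ are positive constants that may change from line to line. Drift is absent unless it is mentioned.

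## II. Basic formulas for the span below a moving threshold

### A. Distances to the records

Let $\ell(t)$ be positive, non-decreasing and $C^2$, and set

$$\tau:=\inf\{t:S(t)\ge\ell(t)\},\qquad U_+:=X-M_-,\qquad U_-:=M_+-X.\tag{3}$$

Then $U_++U_-=S$. If $\tau$ is finite, the walk sets a new record at that time. There is thus a *side* $\epsilon=\pm$ with $U_\epsilon(\tau)=\ell(\tau)$ and $U_{-\epsilon}(\tau)=0$. Since $S(t)$ has a density, $\tau$ has no atom at any finite time.

The record $M_\mp$ moves only while $U_\pm=0$. Hence, if $f(x,t)$ is $C^{2,1}$ and $\partial_xf(0,t)=0$, Itô's formula shows that

$$f(U_\epsilon(t),t)-\int_0^t\big(\partial_{t'}+\partial_x^2+\epsilon\mu\,\partial_x\big)f\,(U_\epsilon(t'),t')\,dt'\tag{4}$$

is a local martingale. Stopped at $\tau$ it is a martingale, because $0\le U_\epsilon\le\ell$. Martingales of this type are due to Kennedy and to Azéma and Yor [12,13].

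### B. Probability balance in the comoving frame

Let $\mu=0$. We use the classical Appell-type change of variables for moving boundaries (see e.g. [14]),

$$y=\frac{U_+}{\ell},\qquad \theta(t)=\int_0^t\frac{dt'}{\ell(t')^2},\qquad w=\frac{\ell\ell'}4,\qquad W=\frac{\ell^3\ell''}4.\tag{5}$$

Functions of $t$ will also be regarded as functions of $\theta$. Define two positive measures, one for surviving paths and one for stopped paths:

$$\mathcal M_\theta[\phi]:=\Big\langle\sqrt{\tfrac{\ell(0)}{\ell(t)}}\,e^{wy^2}\phi(y);\ \tau>t\Big\rangle,\qquad \Gamma(d\theta):=\Big\langle\sqrt{\tfrac{\ell(0)}{\ell(\tau)}}\,e^{w(\tau)};\ \theta(\tau)\in d\theta\Big\rangle.\tag{6}$$

For $f(x,t)=\ell^{-1/2}e^{wy^2}G(y,\theta)$ with $y=x/\ell$, differentiation gives

$$(\partial_t+\partial_x^2)f=\ell^{-5/2}e^{wy^2}\big(\partial_\theta+\partial_y^2+Wy^2\big)G.$$

The reflection $X\to-X$ preserves $\tau$ and exchanges the sides. Given $\tau$, the final value of $y$ is therefore 0 or 1 with equal probability. Taking the expectation of (4), we find for every $G$ with $\partial_yG(0,\theta)=0$ that

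$$d\mathcal M_\theta[G]=\mathcal M_\theta\big[(\partial_\theta+\partial_y^2+Wy^2)G\big]\,d\theta-\tfrac12\big[G(1,\theta)+e^{-w}G(0,\theta)\big]\,\Gamma(d\theta),\tag{7}$$

with $\mathcal M_0[G]=G(0,0)$. The two records have been reduced to one diffusion with a nonlocal boundary term.

### C. A fixed threshold

For $0\le y\le1$, define $Q(y,u)$ by its Laplace transform in $u$,

$$\tilde Q(y,s)=\frac1s\left[1-\frac{\cosh(\sqrt s\,y)}{\cosh^2(\sqrt s/2)}\right].\tag{8}$$

Expanding in $e^{-\sqrt s}$, or summing the residues at the double poles, gives respectively

$$Q(y,u)=1-2\sum_{j\ge1}(-1)^{j-1}j\left[\operatorname{erfc}\frac{j-y}{2\sqrt u}+\operatorname{erfc}\frac{j+y}{2\sqrt u}\right],\tag{9}$$

$$Q(y,u)=8\sum_{\omega=\pi,3\pi,\dots}e^{-\omega^2u}\left[\Big(2u+\frac1{\omega^2}\Big)\cos\omega y+\frac{y\sin\omega y}{\omega}\right].\tag{10}$$

Thus $Q$ is bounded, is even in $y$, and solves $\partial_uQ=\partial_y^2Q$. It satisfies $Q(0,u)+Q(1,u)=0$, and tends to 1 as $u\to0$, locally uniformly for $y<1$.

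Let $t>t_0$ and $r=\ell(t_0)$. On the event $\tau>t_0$, apply (4) to $Q(x/r,(t-t')/r^2)$ for $t'$ between $t_0$ and $\min(t,T_r)$. Paths with $T_r<t$ contribute zero by the reflection symmetry, and the others contribute 1. Hence

$$\mathbb P\big(\tau>t_0,\ S(t)<r\big)=\Big\langle Q\Big(\frac{U_+(t_0)}r,\frac{t-t_0}{r^2}\Big);\ \tau>t_0\Big\rangle.\tag{11}$$

For $t_0=0$ and $r=1$ this reproduces Eq. (1).

## III. The rabbit with a constant metabolic rate

In this section $\ell(t)=1+ct$ with $c>0$.

### A. The Laplace transform, with drift

Let $\tilde P_\epsilon(s):=\langle e^{-s\tau};\ \tau<\infty,\ \text{side }\epsilon\rangle$ and $\tilde P_\tau:=\tilde P_++\tilde P_-$. For $s>0$ and any $\mu$, put

$$\alpha=\tfrac12\Big[c-\epsilon\mu+\sqrt{(c-\epsilon\mu)^2+4s}\Big],\qquad\beta=\alpha+\epsilon\mu.\tag{12}$$

These satisfy $\alpha\beta=s+c\alpha$, so both are positive. The function

$$f(x,t)=e^{-\alpha\beta t}\,\frac{\beta e^{\alpha x}+\alpha e^{-\beta x}}{\alpha+\beta}$$

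has zero slope at $x=0$ and is annihilated by the operator in (4). For $0\le x\le1+ct$ it is at most $e^{\alpha-st}$. Optional stopping therefore gives $\langle f(U_\epsilon(\tau),\tau);\tau<\infty\rangle=1$. Separating the two sides,

$$1=\frac{\beta e^{\alpha}}{\alpha+\beta}\tilde P_\epsilon(s)+\frac{\alpha e^{-\beta}}{\alpha+\beta}\tilde P_\epsilon(s+c\alpha+c\beta)+\tilde P_{-\epsilon}(s+c\alpha).$$

Write $z=(\epsilon,s)$, and introduce two maps and two weights,

$$F_1(z)=(-\epsilon,\,s+c\alpha),\qquad \lambda_1(z)=\Big(1+\frac\alpha\beta\Big)e^{-\alpha},$$

$$F_2(z)=(\epsilon,\,s+c\alpha+c\beta),\qquad \lambda_2(z)=\frac\alpha\beta\,e^{-\alpha-\beta}.$$

The identity becomes

$$\tilde P(z)=\lambda_1(z)-\lambda_1(z)\,\tilde P(F_1z)-\lambda_2(z)\,\tilde P(F_2z).\tag{13}$$

Iterating, with $z_0=(\epsilon,s)$ and $z_i=F_{j_i}z_{i-1}$, we obtain

$$\boxed{\ \tilde P_\epsilon(s)=\sum_{n=0}^\infty(-1)^n\sum_{j_1,\dots,j_n\in\{1,2\}}\lambda_{j_1}(z_0)\cdots\lambda_{j_n}(z_{n-1})\,\lambda_1(z_n).\ }\tag{14}$$

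To prove convergence, note that for arguments $s'\ge s$ the ratio $\alpha/\beta$ is bounded and $\alpha\ge\kappa\sqrt{s'}$. Each step raises $s'$ by at least $c\alpha$, so $\sqrt{s'}$ grows at least linearly along every branch. Since $0\le\tilde P\le1$, both the $n$-th level of (14) and the remainder after $n$ iterations are bounded by $C^{n+1}e^{-\kappa n^2}$.

If $|\mu|<c$, then $\alpha$ and $\beta$ stay positive as $s\to0$. Eqs. (13) and (14) then hold at $s=0$ and give $\mathbb P(\tau<\infty)$. If $|\mu|\ge c$, this probability is 1, because $S\ge|X|$.

For $\mu=0$ set $\alpha=ck$. The exponents telescope, leaving a sum over all finite words $\mathbf j$ in the letters 1 and 2:

$$\tilde P_\tau(s)=4e^{s/c}\sum_{\mathbf j}(-1)^{|\mathbf j|}\,2^{n_1(\mathbf j)}\,e^{-ck_{\mathbf j}^2},\tag{15}$$

$$k_\emptyset=\tfrac12+\sqrt{\tfrac14+s/c^2},\qquad k_{\mathbf j1}=\tfrac12+\sqrt{\tfrac14+k_{\mathbf j}^2},\qquad k_{\mathbf j2}=k_{\mathbf j}+1.$$

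Here $|\mathbf j|$ is the length of the word and $n_1(\mathbf j)$ its number of ones. At $s=0$ we have $k_\emptyset=1$, and $k_1=\varphi=(1+\sqrt5)/2$ is the golden ratio. For large $c$,

$$\mathbb P(\tau<\infty)=4e^{-c}-8e^{-\varphi^2c}-4e^{-4c}+\mathcal O(e^{-4.8c}).\tag{16}$$

### B. The density

For $\mu=0$ the density of $\tau$ can be built from $P_{T_1}$ alone. With $v(u):=1-e^{-1/(4u)}$, it is

$$\boxed{\ P_\tau(t)=\frac{e^{-c(1+ct)/4}}{(1+ct)^{3/2}}\;\gamma\Big(\frac t{1+ct}\Big),\ }\tag{17}$$

$$\gamma(\theta)=\sum_{n=0}^\infty\frac1{2^n}\int\limits_{0<\theta_1<\dots<\theta_n<\theta}\!\!P_{T_1}(\theta_1)\prod_{i=1}^n v\big(\tfrac1c-\theta_i\big)\,P_{T_1}(\theta_{i+1}-\theta_i)\,d\theta_i,\tag{18}$$

where $\theta_{n+1}=\theta$. The $n$-th term is positive and at most $2^{-n}\max P_{T_1}$. As $c\to0$ only the term $n=0$ survives, and we recover Eq. (1).

For the proof, note that now $\theta=t/(1+ct)<1/c$, $W=0$ and $1-e^{-w}=v(1/c-\theta)$. Take a smooth $\phi$ with compact support in $(0,\infty)$, and define $H(y,u)$ by

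$$\tilde H(y,s)=\tilde\phi(s)\,\frac{\cosh(\sqrt s\,y)}{\cosh^2(\sqrt s/2)}.$$

For $\operatorname{Re}s\ge1$ and $|y|\le1$ the fraction is bounded, while $\tilde\phi$ decays faster than any power. So $H$ is smooth, is even in $y$, solves the heat equation, and vanishes for $u\le0$. Moreover $H(0,\cdot)=P_{T_1}*\phi$ and $H(0,\cdot)+H(1,\cdot)=2\phi$.

Integrating (7) over $\theta'\in[0,\theta]$ with $G=H(y,\theta-\theta')$ yields

$$(P_{T_1}*\phi)(\theta)=\int_0^\theta\Big[\phi(\theta-\theta')-\tfrac12v\big(\tfrac1c-\theta'\big)(P_{T_1}*\phi)(\theta-\theta')\Big]\,\Gamma(d\theta').$$

Let $\phi$ tend to a $\delta$-function. It follows that $\Gamma$ has a locally bounded density $\gamma$, which obeys

$$\gamma(\theta)=P_{T_1}(\theta)+\frac12\int_0^\theta P_{T_1}(\theta-\theta')\,v\big(\tfrac1c-\theta'\big)\,\gamma(\theta')\,d\theta'.\tag{19}$$

The integral operator has norm at most $1/2$ for the supremum norm, which gives (18). The definition of $\Gamma$ and $d\theta=dt/\ell^2$ give (17).

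As $\gamma$ is continuous up to $\theta=1/c$, the large-time tail is

$$P_\tau(t)\simeq\gamma(1/c)\,e^{-c/4}\,(ct)^{-3/2}\,e^{-c^2t/4}.$$

### C. The probability of never being full

Let $N(c):=\mathbb P(\tau=\infty)$. The series (15) suffers from strong cancellations at small $c$, so we derive a positive representation.

Put $\sigma=1/c$, $b(\sigma)=\sigma^{-1/2}[1-N(1/\sigma)]$ and $h(u)=u^{-1/2}e^{-1/(4u)}$. Integrating (17), with $u=\sigma-\theta$, gives

$$b(\sigma)=\int_0^\sigma h(u)\,\gamma(\sigma-u)\,du.$$

Insert (18) and separate the integration over $\theta_1$. This shows that $b=P_{T_1}*h+\frac12P_{T_1}*(vb)$. Therefore $a(\sigma):=\sigma^{-1/2}N(1/\sigma)$ satisfies

$$a=a_0+\tfrac12P_{T_1}*(va),\qquad a_0(\sigma)=4\sqrt\pi\sum_{\omega=\pi,3\pi,\dots}e^{-\omega^2\sigma}.\tag{20}$$

Indeed, the source term is $\sigma^{-1/2}-\frac12P_{T_1}*(u^{-1/2}+h)$. Its Laplace transform is $\sqrt{\pi/s}\,\tanh(\sqrt s/2)$, which is also that of $a_0$.

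Iteration of (20) gives a positive series for $N$. Its first term, $\sqrt\sigma\,a_0\simeq4\sqrt{\pi/c}\,e^{-\pi^2/c}$, is the survival probability in the symmetric cage $|X_t|<(1+ct)/2$ of Refs. [6,7]. The full sum is much larger: there is a constant $0<\mathcal C<\infty$ such that, as $c\to0$,

$$\boxed{\ N(c)=\mathcal C\,c^{-1/4}\exp\Big(-\frac{\pi^2}c+\frac{2\sqrt2\,\pi}{\sqrt c}\Big)\big[1+\mathcal O(\sqrt c)\big].\ }\tag{21}$$

To prove this, set $A=e^{\pi^2\sigma}a>0$. By Eq. (1),

$$\tfrac12e^{\pi^2u}P_{T_1}(u)=8\pi^2u-4+\varrho(u),\qquad|\varrho(u)|\le Ce^{-u}.$$

Define

$$B(\sigma)=4\sqrt\pi+8\pi^2\int_0^\sigma(\sigma-u)\,v(u)A(u)\,du.$$

Both $B$ and $B'$ are positive and increasing, and $B''=8\pi^2vA$. For $\sigma\ge1$, Eq. (20) reads

$$A=B-\frac{B'}{2\pi^2}+R,\qquad R=\varrho*(vA)+\mathcal O(e^{-\sigma}).$$

Since $|\varrho*(vA)|\le CB'$, we have $A(u)\le C[B(\sigma)+B'(\sigma)]$ for $1\le u\le\sigma$. Splitting the convolution at $\sigma/2$ and using $v(u)\le1/(4u)$ then gives $|R|\le C(B+B')/\sigma$.

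As $v(\sigma)=1/(4\sigma)+\mathcal O(\sigma^{-2})$, the positive function $\zeta=B'/B$ obeys

$$\zeta'=\frac{2\pi^2}\sigma-\frac\zeta\sigma-\zeta^2+\mathcal O(\sigma^{-2})(1+\zeta).\tag{22}$$

The function $\zeta_0=\sqrt2\pi\sigma^{-1/2}-1/(4\sigma)$ solves (22) up to $\mathcal O(\sigma^{-2})$. The difference $\Delta=\zeta-\zeta_0$ thus satisfies

$$\Delta'=-\big[\zeta+\zeta_0+\mathcal O(1/\sigma)\big]\Delta+\mathcal O(\sigma^{-2}).$$

Because $\zeta>0$, the bracket exceeds $\sigma^{-1/2}$ for large $\sigma$. Hence $\Delta=\mathcal O(\sigma^{-3/2})$, and integration gives

$$B=\mathcal C\,\sigma^{-1/4}e^{2\sqrt2\pi\sqrt\sigma}\big[1+\mathcal O(\sigma^{-1/2})\big].$$

Finally $A=B\,[1+\mathcal O(\sigma^{-1/2})]$, which proves (21).

## IV. An arbitrary slowly increasing threshold

### A. The probability of staying below the threshold

Now allow the metabolic rate to vary. Let $\ell(t)=\Lambda(ct)$, where $\Lambda\in C^2[0,L]$ has $\Lambda>0$ and $\Lambda'>0$. As $c\to0$,

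$$\boxed{\ \mathbb P\Big(\tau>\frac Lc\Big)=\frac{4\sqrt2}{\pi\sqrt c}\;\frac{\exp\Big(-\dfrac{\pi^2}c\displaystyle\int_0^L\frac{dx}{\Lambda^2}+\frac{\sqrt2\,\pi}{\sqrt c}\int_0^L\sqrt{\frac{\Lambda'}{\Lambda^3}}\,dx\Big)}{[\Lambda(0)\Lambda'(0)\Lambda(L)\Lambda'(L)]^{1/4}}\Big[1+\mathcal O\big(\sqrt c\,\ln\tfrac1c\big)\Big].\ }\tag{23}$$

The first integral is familiar from moving cages [8,9], whereas the second is specific to the span. For a fixed threshold, the nonlocal boundary condition has double eigenvalues, as in the problem studied by Ionkin [15]. They cause the factor $t$ in Eq. (1). A moving threshold splits them by an amount of order $\sqrt c$, and the lower one determines the decay.

With drift, Girsanov's formula and $|X_t|\le\ell(t)$ show that the probability at $t=L/c$ is multiplied by $e^{-\mu^2t/4}$ and by a factor between $e^{\pm|\mu|\Lambda(L)/2}$. Both integrals in (23) therefore remain.

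We prove (23) in two steps.

### B. The two lowest modes

Let $\theta_*=\theta(L/c)$, which is of order $1/c$, and let a dot denote $d/d\theta$. Define $\eta\in(0,\pi/2)$ by $\cos\eta=e^{-w}$. Uniformly on $[0,\theta_*]$, $w$ is of exact order $c$, and

$$\eta=\sqrt{2w}\,[1+\mathcal O(c)],\qquad\delta:=\frac{\dot\eta}{2\eta}=\mathcal O(c),\qquad W=\mathcal O(c^2).$$

Consider the four quantities

$$m_\pm=\mathcal M_\theta\big[\cos\big((\pi\pm\eta)y\big)\big],\qquad q=\mathcal M_\theta[y\sin\pi y],\qquad n=\mathcal M_\theta[1].$$

For $m_\pm$ the boundary term in (7) vanishes exactly, by the choice of $\eta$. Since $\dot\eta\eta=\mathcal O(c^2)$,

$$\dot m_\pm=-(\pi\pm\eta)^2m_\pm\mp\dot\eta\,q+\mathcal O(c^2)\,n.\tag{24}$$

Also, since $\sin\pi y\ge0$,

$$m_--m_+=2\mathcal M_\theta[\sin\pi y\,\sin\eta y]=2\eta q\,[1+\mathcal O(c)].$$

Write $m_\pm=Zx_\pm$, where

$$Z(\theta)=\sqrt{\frac{\eta(\theta)}{\eta(0)}}\,\exp\Big(-\int_0^\theta(\pi-\eta)^2d\theta'\Big).$$

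Then $x_\pm(0)=1$, and (24) becomes

$$\dot x_-=-\delta\,x_++\mathcal O(c^2)\frac nZ,\qquad\dot x_+=-4\pi\eta\,x_+-\delta\,x_-+\mathcal O(c^2)\frac nZ.\tag{25}$$

To control $n$, take $\chi(y)=2+\cos2\pi y$. The function $\chi''+(\pi^2+1)\chi$ equals $3-\pi^2<0$ at $y=0$ and at $y=1$. It is therefore bounded above by $Cy\sin\pi y$ on $[0,1]$. For $G=\chi$ the boundary term in (7) is negative, and $-\dot Z/Z\le\pi^2+\mathcal O(c)$. For small $c$, the ratio $\xi=\mathcal M_\theta[\chi]/Z$ thus satisfies

$$d\xi\le\big(-\tfrac12\xi+Cq/Z\big)\,d\theta,\qquad\xi(0)=3.$$

Let $\mathcal X=\sup_{[0,\theta_*]}(|x_+|+|x_-|)$, which is finite and at least 2. Since $\chi\ge1$ and $q/Z\le C\mathcal X/\sqrt c$,

$$n/Z\le\xi\le C\mathcal X/\sqrt c.\tag{26}$$

Insert this into (25), and integrate first the equation for $x_+$ and then that for $x_-$. We get

$$|x_+(\theta)|\le e^{-\kappa\sqrt c\,\theta}+C\sqrt c\,\mathcal X,\qquad|x_-(\theta)-1|\le C\sqrt c\,\mathcal X.$$

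Hence $\mathcal X\le2+C\sqrt c\,\mathcal X$, so $\mathcal X\le3$ for small $c$.

We also have $m_++m_-=2\mathcal M_\theta[\cos\pi y]+\mathcal O(c)\,n$. Together these estimates give, on all of $[0,\theta_*]$,

$$n=\mathcal O(Z/\sqrt c),\qquad\mathcal M_\theta[\cos\pi y]=\mathcal O(Z).\tag{27}$$

When $c\theta$ is bounded away from zero, they give uniformly

$$q=\frac Z{2\eta}\big[1+\mathcal O(\sqrt c)\big],\qquad\mathcal M_\theta[\cos\pi y]=\frac Z2\big[1+\mathcal O(\sqrt c)\big].\tag{28}$$

Finally, $\int2w\,d\theta=\frac12\ln[\ell(t)/\ell(0)]$, so that

$$Z=\sqrt{\frac{\eta(\theta)\,\ell(0)}{\eta(0)\,\ell(t)}}\,\exp\Big(-\pi^2\theta+2\pi\int_0^\theta\sqrt{2w}\,d\theta'\Big)\big[1+\mathcal O(\sqrt c)\big].\tag{29}$$

### C. The total probability

Choose $K$ with $e^{-\pi^2K}=\sqrt c$, and set $\theta_1=\theta_*-K$. Integrate (7) from $\theta_1$ to $\theta_*$ with $G=Q(y,\theta_*-\theta)$. At the upper end, $\mathcal M_\theta[G]\to n(\theta_*)$ by dominated convergence.

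The boundary coefficient is $G(1,\theta)+e^{-w}G(0,\theta)=\mathcal O(c)$. On this interval, both $n$ and the total mass of $\Gamma$ are at most $Cn(\theta_1)$. Therefore

$$n(\theta_*)=\mathcal M_{\theta_1}[Q(\cdot,K)]+\mathcal O(c)\,n(\theta_1).$$

By (10), (27) and (28), the term $y\sin\pi y$ dominates:

$$n(\theta_*)=e^{-\pi^2K}\,\frac8\pi\,q(\theta_1)\big[1+\mathcal O(K\sqrt c)\big]=\frac{4Z(\theta_*)}{\pi\eta(\theta_*)}\big[1+\mathcal O(K\sqrt c)\big].$$

By its definition, $n(\theta_*)=\sqrt{\Lambda(0)/\Lambda(L)}\;\mathbb P(\tau>L/c)\,[1+\mathcal O(c)]$. Inserting (29) and $2w=c\Lambda\Lambda'/2$ proves (23).

## V. Starving before being full

Return to $\ell=1+ct$. Suppose that the rabbit dies once $E(t)<1-D$, where $D\ge1$ is fixed. For $D=1$ it dies when its stomach runs empty, and for larger $D$ it has a reserve $D-1$. The probability of dying before being full is

$$p(D):=\mathbb P\big(\inf\nolimits_{t<\tau}E(t)<1-D\big).$$

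We show that, as $c\to0$,

$$\boxed{\ p(D)\simeq\frac{2^{5/4}\pi^{3/2}\,e}{D^{5/4}\,c^{3/2}}\exp\left[-\frac{\pi^2}c\Big(1-\frac1{4D}\Big)+\frac{2\pi}{\sqrt c}\Big(\sqrt2-\frac1{\sqrt D}\Big)\right].\ }\tag{30}$$

The method is to let the path continue after starvation and to count level crossings. All estimates below are uniform for $D\in[D_0,D_0+1]$, with $D_0\ge1$ fixed. Put $r_{\max}=5(D_0+1)$.

### A. Counting recoveries

Let $\mathcal N_D$ be the number of maximal time intervals with $E<1-D$ that end before $\hat t=\min(\tau,T_{r_{\max}})$. We call the end of such an interval a recovery.

By Banach's indicatrix theorem [16], the positive variation of a continuous function of bounded variation is the integral, over all levels, of its number of upcrossings. Record times have zero Lebesgue measure, so the positive variation of $E$ is $dS$. Thus, for $\phi\ge0$,

$$\int\phi(D)\,\mathcal N_D\,dD=\int_0^{\hat t}\phi(1-E)\,dS=\int_0^{r_{\max}}\phi(1-r+cT_r)\,\mathbf 1_{T_r<\tau}\,dr.$$

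Let $\rho_r(t)$ be the density of $T_r$ on the event $T_r<\tau$. Taking expectations gives, for almost every $D$,

$$\langle\mathcal N_D\rangle=\frac1c\int_0^{r_{\max}}\rho_r\Big(\frac{r-1+D}c\Big)\,dr.\tag{31}$$

We next show that a second recovery is unlikely. At a recovery time $t_0$ the walk is at a record. The strong Markov property and scaling then give

$$E(t_0+x/c)\ge1-D+c^{-1/2}\hat M(x)-x,$$

where $\hat M$ is the running maximum of an independent Brownian motion.

If $\inf_{0<x\le1}\hat M(x)/x>(D+1)\sqrt c$, the energy reaches 1 without returning to $1-D$. This infimum is almost surely positive, by the Borel–Cantelli lemma and $\mathbb P(\hat M(2^{-j})<2^{-j})\le C2^{-j/2}$. Hence $\mathbb P(\mathcal N_D\ge i+1)\le o(1)\,\mathbb P(\mathcal N_D\ge i)$ uniformly in $i\ge1$, and

$$\mathbb P(\mathcal N_D\ge1)=\langle\mathcal N_D\rangle\,[1+o(1)].\tag{32}$$

If $\tau\le T_{r_{\max}}$, every starvation before $\tau$ is followed by a counted recovery. So, by (23),

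$$0\le p(D)-\mathbb P(\mathcal N_D\ge1)\le\mathbb P\Big(\tau>\frac{r_{\max}-1}c\Big)=\exp\Big[-\frac{\pi^2}c\Big(1-\frac1{r_{\max}}\Big)+\mathcal O(c^{-1/2})\Big].\tag{33}$$

Since $r_{\max}>4D$, this is negligible compared with the right side of (30).

### B. The mean number of recoveries

For $r<1$, scaling gives $\rho_r(t)=r^{-2}P_{T_1}(t/r^2)$. In (31) the argument $t/r^2$ is at least $1/(cr)$. This range contributes $\mathcal O(c^{-1}e^{-\pi^2/c})$, which is negligible.

For $r>1$, let $t_r=(r-1)/c$. When $t>t_r$, the events $\{t<T_r<\tau\}$ and $\{\tau>t_r,\ S(t)<r\}$ coincide. Differentiating (11) gives

$$\rho_r(t)=-r^{-3/2}\,\mathcal M_{\theta(t_r)}\big[e^{-wy^2}\,\partial_uQ(y,u)\big],\qquad u=\frac{t-t_r}{r^2}.$$

In (31) we have $u=D/(cr^2)$, which is large. By (10),

$$-\partial_uQ=e^{-\pi^2u}\big[16\pi^2u\cos\pi y+\mathcal O(1)\big].$$

Now use (27)–(29) with $\Lambda(x)=1+x$. Uniformly for $3/2\le r\le r_{\max}$, the integrand of (31), including the factor $1/c$, equals

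$$\frac{8\pi^2D}{c^2\,r^{15/4}}\exp\left[-\frac{\pi^2}c\Big(1-\frac1r+\frac D{r^2}\Big)+\frac{2\sqrt2\,\pi}{\sqrt c}\Big(1-\frac1{\sqrt r}\Big)\right]\big[1+\mathcal O(\sqrt c)\big].\tag{34}$$

For $1<r<3/2$, Eq. (27) bounds it by a constant times the same expression.

The leading exponent is maximal at $r=2D$. Substitute $1/r=1/(2D)+\sqrt c\,x$. Relative to its value at $x=0$, the exponent in (34) tends to $-\pi^2Dx^2-2\pi\sqrt D\,x$, and it is bounded above by $-\pi^2Dx^2+C|x|$. By dominated convergence,

$$\langle\mathcal N_D\rangle\simeq\frac{8\pi^2D}{c^{3/2}(2D)^{7/4}}\;e^{-\frac{\pi^2}c\left(1-\frac1{4D}\right)+\frac{2\pi}{\sqrt c}\left(\sqrt2-\frac1{\sqrt D}\right)}\int_{-\infty}^\infty e^{-\pi^2Dx^2-2\pi\sqrt Dx}\,dx.$$

The last integral equals $e/\sqrt{\pi D}$. Together with (32) and (33), this proves (30) for almost every $D$, with a uniform error.

For fixed $c$, the function $p(D)$ is right-continuous, because it is defined by a strict inequality. The right side of (30) is continuous in $D$. The estimate therefore holds for every $D\ge1$.

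## VI. Conclusions and open problems

The time at which a rabbit with metabolism is full has the explicit law (14), or (17) without drift. Unlike the rabbit of Ref. [1], it may stay hungry forever. For slow metabolism, the freedom to grow at either end makes this more likely than survival in the symmetric cage, by a factor $e^{2\sqrt2\pi/\sqrt c}$ up to a power of $c$. Eq. (23) gives the corresponding enhancement for every smooth increasing threshold. A rabbit that starts with an empty stomach, and dies when it is empty again, starves with probability

$$p(1)\simeq2^{5/4}\pi^{3/2}e\;c^{-3/2}\exp\Big(-\frac{3\pi^2}{4c}+\frac{2\pi(\sqrt2-1)}{\sqrt c}\Big).$$

Several questions remain. The constant $\mathcal C$ in (21) is determined by (20), but we have no closed form for it. We know the starvation probability only asymptotically, and an exact formula at finite $c$ is missing. Moving thresholds with reflecting walls have not been treated here, nor has the question of Ref. [1] on fractional Brownian motion.

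## References

[1] K. J. Wiese, *Span observables – "When is a foraging rabbit no longer hungry?"*, arXiv:1903.06036.

[2] J.-P. Imhof, Ann. Probab. **13**, 1011 (1985).

[3] H. E. Daniels, Proc. Cambridge Philos. Soc. **37**, 244 (1941).

[4] W. Feller, Ann. Math. Statist. **22**, 427 (1951).

[5] E. Tanré and P. Vallois, J. Theoret. Probab. **19**, 45 (2006).

[6] J. L. Doob, Ann. Math. Statist. **20**, 393 (1949).

[7] A. J. Bray and R. Smith, arXiv:cond-mat/0612563 and arXiv:0705.0501.

[8] A. A. Novikov, Math. USSR Sbornik **38**, 495 (1981).

[9] P. L. Krapivsky and S. Redner, Am. J. Phys. **64**, 546 (1996).

[10] J. Randon-Furling, P. Salminen and P. Vallois, *On a first hit distribution of the running maximum of Brownian motion*, arXiv:2103.08358.

[11] O. Bénichou and S. Redner, *Depletion-controlled starvation of a diffusing forager*, arXiv:1405.5054.

[12] D. P. Kennedy, Stochastic Process. Appl. **4**, 261 (1976).

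[13] J. Azéma and M. Yor, Séminaire de Probabilités XIII, 90 (1979).

[14] L. Alili and P. Patie, J. Theoret. Probab. **23**, 65 (2010).

[15] N. I. Ionkin, Differ. Uravn. **13**, 294 (1977).

[16] S. Banach, Fund. Math. **7**, 225 (1925).
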